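\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{bm}
\usepackage{tikz}
\usepackage[noend,noline,ruled,linesnumbered]{algorithm2e}
\DontPrintSemicolon
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\bigo}{\mathcal{O}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\title{\bf Text-to-Pattern $\bm{L_1}$ Distance in $\bm{\eps^{-2/5}}$ Time per Alignment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a text of length $n$ and a pattern of length $m$ over the integers, we want the $L_1$ distance between the pattern and every $m$-substring of the text. The best known running times are $\tO(\eps^{-1}n)$ for a $(1\pm\eps)$ approximation and $\tO(n+nk/\sqrt m)$ for reporting exactly the distances up to $k$. We improve them to $\tO(\eps^{-2/5}n)$ and $\tO(n+n\sqrt k/m^{1/4})$. Both bounds come from a new deterministic reduction to Hamming distance, which gains a factor $r$ in precision for the price of $\tO(r)$ convolutions. We also show that the exponent $2/5$ can be lowered if and only if the exponent $2/3$ of Fischer, Kirkpatrick and Nakos for approximate Hamming distance can be lowered. A combinatorial improvement of our first bound would give a new algorithm for the light bulb problem, and one of our second bound would give subcubic combinatorial Boolean matrix multiplication. For $L_p$ distance with any $p>0$ we obtain time $\tO(\eps^{-2/(2p+3)}n)$.
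\end{abstract}

\section{Introduction}

In the text-to-pattern distance problem, a pattern $P$ of length $m$ slides along a text $T$ of length $n$, and we report how far it is from the text at each alignment. For Hamming distance this takes $\tO(n\sqrt m)$ time~\cite{Abr87}, and the same bound holds for $L_1$ distance~\cite{CCI05,ALPU05}. The two exact problems are equivalent up to polylogarithmic factors~\cite{LP08,LUW19}. A polynomially faster combinatorial algorithm for either would give one for Boolean matrix multiplication (BMM), by a reduction attributed to Indyk~\cite{Cli09}. Attention has therefore moved to two relaxations.

The first allows a relative error $\eps$. For Hamming distance, the $\tO(\eps^{-2}n)$ bound of Karloff~\cite{Kar93} was improved to $\tO(\eps^{-1}n)$ by Kopelowitz and Porat~\cite{KP15}, and then to $\tO(\eps^{-0.93}n)$ by Chan, Jin, Vassilevska Williams and Xu~\cite{CJVX23}. Very recently, Fischer, Kirkpatrick and Nakos~\cite{FKN26} reached $\tO(\eps^{-2/3}n)$, and Uzna\'nski~\cite{Uzn26} obtained $\tO(n+\eps^{-2}n/m)$.

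For $L_1$ distance, Lipsky and Porat~\cite{LP11} gave an $\tO(\eps^{-2}n)$ algorithm, and Uzna\'nski~\cite{Uzn18} (see also~\cite{GU18}) an $\tO(\eps^{-1}n)$ one. Studen\'y and Uzna\'nski~\cite{SU19} made the latter bound deterministic and extended it to $L_p$ distances. To our knowledge it has not been improved since. The progress on Hamming distance does not transfer through the reductions between the exact problems, because these subtract large distances from one another and so destroy relative error.

The second relaxation asks only for the distances that are at most $k$. For Hamming distance this takes $\tO(n+nk/\sqrt m)$ time, which is optimal for combinatorial algorithms under the BMM conjecture~\cite{GU18}. For $L_1$ distance the known bounds are $\tO(n\sqrt k)$~\cite{ALPU05} and again $\tO(n+nk/\sqrt m)$~\cite{Uzn18,GU18}.

Thus in both relaxations the algorithms for $L_1$ distance have at best matched those for Hamming distance. We show that they can be polynomially faster.

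\paragraph{Problem definition and preliminaries.}
Positions are numbered from $0$, and letters are integers from $\{0,\ldots,2^\mu-1\}$ with $\mu=\bigo(\log n)$. The distance at \emph{shift} $s\in\{0,\ldots,n-m\}$ is
\[ S[s]=\sum_{j=0}^{m-1}\big|T[s+j]-P[j]\big| . \]
A \emph{$(1\pm\eps)$ approximation} is an array $S_\eps$ with $|S_\eps[s]-S[s]|\le\eps S[s]$ for all $s$, where $n^{-\bigo(1)}\le\eps\le1/2$. Following~\cite{Uzn18}, the \emph{$k$-approximated} problem is to output $S[s]$ wherever $S[s]\le k$, and $\infty$ elsewhere. We use the same terms for Hamming distance and for $L_p$ distance, in which the summands are raised to the power $p$.

We work in the word RAM with $\Theta(\log n)$-bit words, and $\tO$ hides powers of $\log n$. We assume $m\ge4$ and write $[\mathcal E]$ for the indicator of a condition $\mathcal E$. A \emph{block} is an instance whose text has length at most $2m$. Every instance splits into $\bigo(n/m)$ blocks. By a \emph{convolution} we mean the computation of $\sum_j u[s+j]v[j]$ for all $s$, for arrays $u,v$ of $\bigo(m)$ polynomially bounded integers. It takes $\tO(m)$ time with FFT.

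\paragraph{Our results.}
Our main result lowers the exponent of $\eps^{-1}$ from $1$ to $2/5$.

\begin{theorem}\label{th:approximate}
A $(1\pm\eps)$ approximation of text-to-pattern $L_1$ distance can be computed, with high probability, in time
\[ \tO\Big(n+n\cdot\min\big\{\sqrt m,\ (\eps^2m)^{-1/3}\big\}\Big)\ \le\ \tO(\eps^{-2/5}n). \]
It can be computed deterministically in time $\eps^{-1/2}n^{1+o(1)}$.
\end{theorem}

In particular, the randomized running time is near-linear whenever $\eps\ge m^{-1/2}$, and it beats the exact algorithms all the way down to $\eps=m^{-5/4}$.

\begin{theorem}\label{th:approximated}
The $k$-approximated text-to-pattern $L_1$ distance can be computed deterministically in time $\tO(n+n\sqrt k/m^{1/4})$.
\end{theorem}

This improves on all earlier bounds for $k$ between $\sqrt m$ and $m^{3/2}$. Both theorems follow from a reduction which turns spare time into precision.

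\begin{theorem}\label{th:reduction}
There are the following deterministic reductions.
\begin{enumerate}
\item[(i)] For any $\eps\le\eta\le1/2$, the $(1\pm\eps)$ approximation of $L_1$ distance reduces in time $\tO(n\eta/\eps)$ to $\tO(n/m)$ blocks of $(1\pm\eta)$ approximate Hamming distance.
\item[(ii)] For any $1\le k'\le k$, the $k$-approximated $L_1$ distance reduces in time $\tO(nk/k')$ to $\tO(n/m)$ blocks of $k'$-approximated Hamming distance.
\end{enumerate}
\end{theorem}

The case $k'=k$ of part (ii) was proved in~\cite{Uzn18}. We next ask whether our bounds are the right ones. The first answer applies to all randomized algorithms.

\begin{theorem}\label{th:equivalence}
Text-to-pattern $L_1$ distance can be $(1\pm\eps)$ approximated in time $\tO(\eps^{-\gamma}n)$ for some $\gamma<2/5$ if and only if text-to-pattern Hamming distance can be $(1\pm\eps)$ approximated in time $\tO(\eps^{-\gamma'}n)$ for some $\gamma'<2/3$.
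\end{theorem}

The second answer concerns \emph{combinatorial} algorithms, in the usual informal sense that allows FFT but not fast matrix multiplication. In the \emph{light bulb problem}~\cite{Val88} with correlation $\beta$, we are given two lists of $Q$ vectors from $\{-1,1\}^\Delta$. The vectors are uniform and independent, except that one planted pair, with a vector from each list, has inner product at least $\beta\Delta$. The task is to find this pair. Hashing methods solve it in time $Q^{2-\bigo(\beta)}$~\cite{Dub10}. To our knowledge, every algorithm whose exponent stays away from $2$ as $\beta\to0$ uses fast matrix multiplication or a generalization of it~\cite{Val15,KKK18,Alm19,AZ23}.

\begin{theorem}\label{th:hardness}
Fix constants $a$ and $\delta>0$, and consider instances with $n=3m$. There is $\delta'>0$, depending only on $a$ and $\delta$, for which the following hold by combinatorial reductions.
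\begin{enumerate}
\item[(i)] Let $1/2<a\le3/2$. If the $m^a$-approximated $L_1$ distance can be computed in time $\bigo(m^{3/4+a/2-\delta})$, then $N\times N$ Boolean matrices can be multiplied in time $\bigo(N^{3-\delta'})$.
\item[(ii)] Let $1/2<a\le5/4$. If a $(1\pm m^{-a})$ approximation of $L_1$ distance can be computed in time $\bigo(m^{2(1+a)/3-\delta})$, then for every constant $\beta>0$ the light bulb problem with $\Delta=c\ln Q$, for a large enough constant $c$, can be solved in time $\bigo(Q^{2-\delta'})$.
\end{enumerate}
\end{theorem}

For $\delta=0$ these running times are those of Theorems~\ref{th:approximated} and~\ref{th:approximate}, and the ranges of $a$ cover all cases in which our bounds lie strictly between $n$ and $n\sqrt m$. So Theorem~\ref{th:approximated} is tight under the combinatorial BMM conjecture. For Theorem~\ref{th:approximate} we need the less standard assumption about the light bulb problem. From the BMM conjecture alone we can only exclude exponents below $1/3$, and we leave open whether it excludes all exponents below $2/5$.

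Finally, the method is not specific to $L_1$. The next bound improves on $\tO(\eps^{-1}n)$~\cite{SU19}.

\begin{theorem}\label{th:lp}
For every fixed rational $p>0$, a $(1\pm\eps)$ approximation of text-to-pattern $L_p$ distance can be computed, with high probability, in time $\tO(\eps^{-2/(2p+3)}n)$, and in time $\tO(n)$ if $\eps\ge m^{-1/2}$.
\end{theorem}

\begin{figure}[t]
\centering
\begin{tikzpicture}[box/.style={draw,align=center,minimum height=2.7em,minimum width=8.5em},
  arr/.style={-latex,thick}]
\node[box] (lb) at (0,0) {light bulb\\problem};
\node[box] (al) at (5.6,0) {approximate\\$L_1$ distance};
\node[box] (ah) at (11.2,0) {approximate\\Hamming distance};
\node[box] (mm) at (0,-1.9) {Boolean matrix\\multiplication};
\node[box] (kl) at (5.6,-1.9) {$k$-approximated\\$L_1$ distance};
\node[box] (kh) at (11.2,-1.9) {$k'$-approximated\\Hamming distance};
\draw[arr] (lb) -- node[above]{\ref{th:hardness}(ii)} (al);
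\draw[arr] (mm) -- node[above]{\ref{th:hardness}(i)} (kl);
\draw[arr] ([yshift=4pt]al.east) -- node[above]{\ref{th:reduction}(i)} ([yshift=4pt]ah.west);
\draw[arr] ([yshift=-4pt]ah.west) -- node[below]{\ref{th:equivalence}} ([yshift=-4pt]al.east);
\draw[arr] (kl) -- node[above]{\ref{th:reduction}(ii)} (kh);
\end{tikzpicture}
\caption{The reductions of this paper, labelled by theorem.}
\end{figure}

\paragraph{Overview of the techniques.}
As in the reductions between the exact problems~\cite{LUW19}, we write $|x-y|$ as a signed sum of equality tests. A test of level $\ell$ compares $\floor{x/2^\ell}$ with $\floor{y/2^\ell}$ and has weight $\bigo(2^\ell)$. Approximating each test separately gives an error that is unrelated to the distance, so we first remove most of the pairs.

Consider the shifts at which the distance is about $D$. We give each position a \emph{radius}, so that the radii sum to $\tO(D)$ and any two letters that get aligned with a common position differ by at most the sum of their radii. Call a position \emph{narrow} if its radius is at most $r2^\ell$. The narrow partners of any one position then take only $\bigo(r)$ values at level $\ell$, and they can be told apart modulo $\bigo(r)$. Hence $\bigo(r)$ convolutions handle \emph{exactly} every pair with a narrow endpoint. Only $\tO(D/(r2^\ell))$ positions are not narrow. A $(1\pm\eta)$ Hamming approximation counts the matches among them with error $\tO(\eta D/(r2^\ell))$. After weighting, the error is $\tO(\eta D/r)$ at every level.

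To construct the radii we grow iterated sumsets of the shifts until they stop doubling. Uzna\'nski~\cite[Section~2]{Uzn26} uses this argument to reduce Hamming distance to a sparse instance, by marking the letters that disagree with a local majority. Our Lemma~\ref{lem:radii} is a metric version of that step. The gain of the factor $r$ comes from Lemma~\ref{lem:narrow}.

The lower bounds combine Indyk's embedding of a matrix product~\cite{Cli09,GU18} with the encoding of equality by $L_1$ distances~\cite{LP08,LUW19}. For the light bulb problem we observe that the algorithm of G.~Valiant~\cite{Val15} needs its matrix product only up to the error that an $L_1$ approximation provides.

\section{Proof of Theorem~\ref{th:reduction}}\label{sec:reduction}

It suffices to treat one block. We start with two ways of rewriting $|x-y|$. The first is a coarse estimate in the spirit of~\cite{Uzn18,SU19}. Define
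\[ \phi(x,y)=\sum_{\ell=0}^{\mu}2^{\ell+1}\cdot\Big[\floor{2x/2^\ell}-\floor{2y/2^\ell}\not\equiv-1,0,1\pmod 8\Big]. \]

\begin{lemma}\label{lem:coarse}
For all letters $x,y$ we have $|x-y|\le\phi(x,y)\le8|x-y|$. Moreover, $\phi$ is a sum of $\bigo(\mu)$ products of the form $f(x)g(y)$.
\end{lemma}
\begin{proof}
Let $z=|x-y|$, and assume $z\ge1$, since $\phi(x,x)=0$. If $2^\ell\ge2z$, the two floors differ by at most $1$ and the term vanishes. The remaining terms sum to less than $8z$. For the $\ell$ with $2^\ell\le z<2^{\ell+1}$, the floors differ by $2$, $3$ or $4$, so this term equals $2^{\ell+1}>z$. Each indicator is a sum of eight products, one for each residue of $\floor{2x/2^\ell}$.
\end{proof}

Hence $\bigo(\mu)$ convolutions give the array $F[s]=\sum_j\phi(T[s+j],P[j])$, which satisfies
\begin{equation}\label{eq:F}
S[s]\le F[s]\le8S[s].
\end{equation}

The second rewriting is exact. A \emph{test of level $\ell$} is a function
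\[ \tau(x,y)=f(x)\,g(y)\cdot\big[\floor{x/2^\ell}=\floor{y/2^\ell}+e\big], \]
where $f$ and $g$ take values in $\{0,1\}$ and are computable in $\tO(1)$ time, and $e$ is an integer with $|e|\le3$. We need $e\ne0$ only in Section~\ref{sec:lp}.

\begin{lemma}\label{lem:tests}
We have $|x-y|=\sum_\tau\alpha_\tau\tau(x,y)$ for $\bigo(\mu^2)$ tests of levels $1,\ldots,\mu$, with integer coefficients whose absolute values at level $\ell$ sum to at most $4\cdot2^\ell$.
\end{lemma}
\begin{proof}
Write $x_h$ for the bit of $x$ of weight $2^h$. Then
\[ |x-y|=\sum_{\ell=1}^{\mu}\big[\floor{x/2^\ell}=\floor{y/2^\ell}\big]\,(x_{\ell-1}-y_{\ell-1})\sum_{h<\ell}2^h(x_h-y_h). \]
Indeed, the $\ell$-th term is nonzero only if $\ell-1$ is the highest bit in which $x$ and $y$ differ. In that case its last two factors are the sign of $x-y$ and $x-y$ itself. Multiplying out gives four tests with coefficients $\pm2^h$ for each pair $(\ell,h)$.
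\end{proof}

We now construct the radii. Put
\[ \Lambda=\ceil{\log_2m},\qquad w=\floor{m/(2\Lambda+2)},\qquad K=16(4\Lambda+1). \]
The two \emph{halves} of the pattern are its first $\ceil{m/2}$ and its last $\floor{m/2}$ positions. A \emph{$D$-group} is a nonempty set $G$ of shifts such that $\max G-\min G\le w$ and $S[s]\le D$ for all $s\in G$. Given a $D$-group $G$ and a half $J$, let $I=\{j+s:j\in J,\ s\in G\}$. A text position $i\in I$ and a pattern position $j\in J$ \emph{meet} if $i-j\in G$.

\begin{lemma}\label{lem:radii}
Given a $D$-group $G$ and a half $J$, we can compute in time $\tO(m)$ nonnegative radii $\rho_P(j)$ for $j\in J$ and $\rho_T(i)$ for $i\in I$ with the following properties.
\begin{enumerate}
\item[(a)] The sum of all radii is at most $KD$.
\item[(b)] If $j,j'$ meet a common text position, then $|P[j]-P[j']|\le\rho_P(j)+\rho_P(j')$.
\item[(c)] If $i,i'$ meet a common pattern position, then $|T[i]-T[i']|\le\rho_T(i)+\rho_T(i')$.
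\end{enumerate}
\end{lemma}
\begin{proof}
By reversing both strings if necessary, assume that $J$ is a prefix of the pattern. By discarding a prefix of the text, assume that $\min G=0$. Then $G\subseteq[0,w]$, and all elements of $I$ and $J$ are smaller than $\ceil{m/2}+w$.

Let $B_0=\{0\}$ and $B_{t+1}=\{b+a:b\in B_t,\ a\in G\}$. Each of these sets is obtained from the previous one by a convolution. Since $B_\Lambda\subseteq[0,\Lambda w]$, we have $|B_\Lambda|\le m\le2^\Lambda$. So there is $t<\Lambda$ with $|B_{t+1}|\le2|B_t|$. Put $B=B_t$ and $B'=B_{t+1}$, and define
\[ \rho_P(j)=\frac1{|B|}\sum_{b\in B'}\phi\big(P[j],P[j+b]\big),\qquad
   \rho_T(i)=\frac1{|B|}\sum_{b\in B'}\phi\big(T[i],P[i+b]\big). \]
All indices lie inside the pattern, because $\ceil{m/2}+(\Lambda+1)w\le m$. A product $f(x)g(y)$ from Lemma~\ref{lem:coarse} contributes $f(P[j])\sum_{b\in B'}g(P[j+b])$ to the first sum, and similarly to the second. Hence $\bigo(\mu)$ convolutions with the indicator of $B'$ give all radii.

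(a) For $a\in G$, the triangle inequality through $T[j+a]$ gives
\[ \sum_{0\le j<m-a}\big|P[j]-P[j+a]\big|\le S[a]+S[0]\le2D. \]
Every $b\in B'$ is a sum of at most $\Lambda$ elements of $G$. Applying the above once for each summand, we get $\sum_{0\le j<m-b}|P[j]-P[j+b]|\le2\Lambda D$. One more step, from $T[i]$ to $P[i]$, gives $\sum_{i\in I}|T[i]-P[i+b]|\le(2\Lambda+1)D$. By Lemma~\ref{lem:coarse} and $|B'|\le2|B|$, the radii sum to at most $16(4\Lambda+1)D$.

(b) Let $z=j+a=j'+a'$ with $a,a'\in G$. For every $b\in B$,
\[ |P[j]-P[j']|\le\phi\big(P[j],P[z+b]\big)+\phi\big(P[j'],P[z+b]\big). \]
Average over $b\in B$. We have $z+b=j+(a+b)$, and the numbers $a+b$ are distinct elements of $B'$. So the first term averages to at most $\rho_P(j)$. Likewise, the second averages to at most $\rho_P(j')$.

(c) Let $i=j+a$ and $i'=j+a'$ with $a,a'\in G$, and put $z=i+a'=i'+a$. Compare $T[i]$ and $T[i']$ with $P[z+b]$, and average over $b\in B$ as in (b).
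\end{proof}

Fix $G$, $J$, the radii, and an integer $r\ge1$. For a test $\tau$ of level $\ell$, call a position of $I$ or $J$ \emph{narrow} if its radius is at most $r2^\ell$, and \emph{wide} otherwise. By (a), the number of wide positions is at most
\begin{equation}\label{eq:wide}
\kappa_\ell=KD/(r2^\ell).
\end{equation}

\begin{lemma}\label{lem:narrow}
Let $E_\tau[s]$ be the sum of $\tau(T[s+j],P[j])$ over those $j\in J$ for which at least one of the positions $s+j$ and $j$ is narrow. The values $E_\tau[s]$ for all $s\in G$ can be computed exactly in time $\tO(mr)$.
\end{lemma}
\begin{proof}
Define the \emph{keys} $u_i=\floor{T[i]/2^\ell}$ and $v_j=\floor{P[j]/2^\ell}+e$. The test on a pair $(i,j)$ equals $f(T[i])\,g(P[j])\,[u_i=v_j]$.

We first handle the pairs in which $j$ is narrow. For $i\in I$, let $\mathcal N(i)$ be the set of narrow pattern positions that meet $i$. By (b), their letters differ by at most $2r2^\ell$, so their keys differ by at most $2r$. If $\mathcal N(i)$ is nonempty, let $c_i$ be the average of these keys. Then
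\[ |v_j-c_i|\le2r\qquad\text{for all }j\in\mathcal N(i). \]
Two convolutions with the indicator of $G$, one for the number of keys and one for their sum, give all the $c_i$.

Call $i$ \emph{active} if $\mathcal N(i)$ is nonempty and $|u_i-c_i|\le2r$. For $j\in\mathcal N(i)$ we have
\begin{equation}\label{eq:mod}
u_i=v_j\quad\Longleftrightarrow\quad i\text{ is active and }u_i\equiv v_j\pmod{4r+1}.
\end{equation}
The forward implication follows from $|v_j-c_i|\le2r$. For the backward one, note that an active $i$ satisfies $|u_i-v_j|\le4r$.

For each residue $z$ modulo $4r+1$, compute the convolution of the arrays
\[ i\mapsto f(T[i])\cdot[i\in I\text{ is active}]\cdot[u_i\equiv z]
\qquad\text{and}\qquad
j\mapsto g(P[j])\cdot[j\in J\text{ is narrow}]\cdot[v_j\equiv z]. \]
If $s\in G$ and $j\in J$ is narrow, then $j\in\mathcal N(s+j)$. So by~\eqref{eq:mod}, the sum of these convolutions at $s\in G$ is exactly the contribution of the pairs with narrow $j$.

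In the remaining pairs, $j$ is wide and $i$ is narrow. We handle them in the same way with the roles of text and pattern exchanged, using (c) in place of (b) and keeping only the wide pattern positions.
\end{proof}

The pairs of two wide positions form a sparse instance. For a text $X$ and a pattern $Y$ that may contain a special \emph{blank} letter, let $C[s]$ be the number of $j$ such that $X[s+j]=Y[j]$ and this letter is not blank. We call $C$ the array of \emph{match counts}.

\begin{lemma}\label{lem:sparse}
Suppose that a block $X,Y$ has at most $\kappa$ non-blank letters in total. After one convolution, a $(1\pm\eta)$ approximation of its Hamming distances gives $C$ with additive error $\eta\kappa$, and its $k'$-approximated Hamming distances give $C$ exactly if $k'\ge\kappa$.
\end{lemma}
\begin{proof}
Treat the blank as an ordinary letter. One convolution gives the number $Z[s]\le\kappa$ of aligned pairs that are not both blank. The Hamming distance at $s$ equals $Z[s]-C[s]$, and it is at most $\kappa$.
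\end{proof}

For a test $\tau$, let $X[i]=u_i$ if $i\in I$ is wide and $f(T[i])=1$, and let $Y[j]=v_j$ if $j\in J$ is wide and $g(P[j])=1$. All other letters are blank. We rename the letters by rank, so that the alphabet has size $\bigo(m)$. Let $C_\tau$ be the match counts of this instance. By Lemma~\ref{lem:tests}, for every $s\in G$,
\begin{equation}\label{eq:main}
\sum_{j\in J}\big|T[s+j]-P[j]\big|=\sum_\tau\alpha_\tau\big(E_\tau[s]+C_\tau[s]\big).
\end{equation}

\begin{algorithm}[t]
\caption{Reduction of one block to approximate Hamming distance.}\label{alg:main}
\KwIn{Strings $T$ and $P$, and precisions $\eps\le\eta$.}
\KwOut{The array $S_\eps$.}
$r\gets\ceil{128\mu K\eta/\eps}$ and $S_\eps\gets[0\ldots0]$\;
compute $F$, and split the shifts into intervals of at most $w+1$ consecutive shifts\;
\ForEach{interval and power of two $D$}{
  $G\gets$ the shifts $s$ of the interval with $D/2<F[s]\le D$ (skip if there are none)\;
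  \ForEach{half $J$}{
    compute the radii by Lemma~\ref{lem:radii}\;
    \ForEach{test $\tau$ of Lemma~\ref{lem:tests}}{
      compute $E_\tau$ by Lemma~\ref{lem:narrow}\;
      $C'_\tau\gets$ the estimate of $C_\tau$ from Lemma~\ref{lem:sparse} with precision $\eta$\;
      $S_\eps[s]\gets S_\eps[s]+\alpha_\tau(E_\tau[s]+C'_\tau[s])$ for all $s\in G$\;
    }
  }
}
\Return{$S_\eps$}\;
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{th:reduction}]
(i) We run Algorithm~\ref{alg:main}. If $F[s]=0$, then $S[s]=0$ and the output is correct. Every other shift $s$ lies in exactly one of the sets $G$, and by~\eqref{eq:F} it satisfies $D/16<S[s]\le D$. In particular $G$ is a $D$-group. By~\eqref{eq:main}, the only error comes from the estimates $C'_\tau$. We sum it over the two halves and all levels, using Lemma~\ref{lem:tests}, Lemma~\ref{lem:sparse} and~\eqref{eq:wide}:
\[ \big|S_\eps[s]-S[s]\big|\le2\sum_{\ell=1}^{\mu}4\cdot2^\ell\cdot\eta\kappa_\ell=\frac{8\mu K\eta D}{r}\le\frac{\eps D}{16}\le\eps S[s]. \]
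There are $\bigo(\Lambda)$ intervals, $\bigo(\log n)$ values of $D$ and $\bigo(\mu^2)$ tests. So we create $\tO(1)$ Hamming blocks and spend $\tO(mr)=\tO(m\eta/\eps)$ further time.

(ii) If $F[s]>8k$, then $S[s]>k$ and we output $\infty$. The other shifts split into $\bigo(\Lambda)$ $D$-groups with $D=8k$. Take $r=\ceil{8Kk/k'}$. Then $\kappa_\ell\le k'$ at every level, so Lemma~\ref{lem:sparse} gives each $C_\tau$ exactly. Now~\eqref{eq:main} gives $S[s]$ exactly, and we compare it with $k$. The time outside the Hamming blocks is $\tO(mr)=\tO(mk/k')$.
\end{proof}

\section{Proofs of Theorem~\ref{th:approximate} and Theorem~\ref{th:approximated}}

We use the following known algorithms as black boxes.

\begin{theorem}\label{th:known}
On a block with pattern length $m$, the following can be computed.
\begin{enumerate}
\item[(a)] Exact Hamming distances~\cite{Abr87} and exact $L_1$ distances~\cite{CCI05,ALPU05}, in time $\tO(m^{3/2})$.
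\item[(b)] The $k$-approximated Hamming distances, deterministically in time $\tO(m+k\sqrt m)$~\cite{GU18}.
\item[(c)] A $(1\pm\eta)$ approximation of Hamming distances, in randomized time $\tO(\eta^{-2/3}m)$~\cite{FKN26}.
\item[(d)] The same, for $\eta\ge m^{-\bigo(1)}$, in randomized expected time $\tO(m+\eta^{-2})$~\cite[Theorem~1.1]{Uzn26}.
\item[(e)] The same, deterministically in time $\eta^{-1}m^{1+o(1)}$~\cite{FJX25}.
\end{enumerate}
\end{theorem}

We abort a randomized call once it exceeds its expected time by a large constant factor, and we take the coordinatewise median of $\bigo(\log n)$ independent calls. This makes all estimates correct simultaneously with high probability.

\begin{corollary}\label{cor:transfer}
If Hamming distance can be $(1\pm\eps)$ approximated in time $\tO(\eps^{-\gamma}n)$, then $L_1$ distance can be $(1\pm\eps)$ approximated in time $\tO(\eps^{-\gamma/(1+\gamma)}n)$.
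\end{corollary}
\begin{proof}
Apply Theorem~\ref{th:reduction}(i) with $\eta=\min\{1/2,\eps^{1/(1+\gamma)}\}$. Both $\eta/\eps$ and $\eta^{-\gamma}$ are $\bigo(\eps^{-\gamma/(1+\gamma)})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:approximate}]
Corollary~\ref{cor:transfer} and Theorem~\ref{th:known}(c) already give the bound $\tO(\eps^{-2/5}n)$. For the finer bound, note that Theorem~\ref{th:reduction}(i) and Theorem~\ref{th:known}(d) take time $\tO(m\eta/\eps+\eta^{-2})$ per block. There are three cases.
\begin{itemize}
\item If $\eps\ge m^{-1/2}$, take $\eta=\eps$. The time per block is $\tO(m)$.
\item If $m^{-5/4}\le\eps<m^{-1/2}$, take $\eta=(\eps/m)^{1/3}$, which lies in $[\eps,1/2]$. The time per block is $\tO((m/\eps)^{2/3})=\tO(m\cdot(\eps^2m)^{-1/3})$.
\item If $\eps<m^{-5/4}$, use the exact algorithm of Theorem~\ref{th:known}(a).
\end{itemize}
The minimum of $\sqrt m$ and $(\eps^2m)^{-1/3}$ is at most $(\sqrt m)^{2/5}\big((\eps^2m)^{-1/3}\big)^{3/5}=\eps^{-2/5}$. For the deterministic bound, use Theorem~\ref{th:known}(e) with $\eta=\min\{1/2,\sqrt\eps\}$.
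\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:approximated}]
Theorem~\ref{th:reduction}(ii) and Theorem~\ref{th:known}(b) take time $\tO(mk/k'+k'\sqrt m)$ per block. If $k\le\sqrt m$, we take $k'=k$ and the time is $\tO(m)$. Otherwise we take $k'=\ceil{m^{1/4}\sqrt k}\le k$ and the time is $\tO(m^{3/4}\sqrt k)$.
\end{proof}

\section{Proofs of Theorem~\ref{th:equivalence} and Theorem~\ref{th:hardness}}

Both theorems rest on the known encoding of equality as a second difference of the absolute value~\cite{LP08,LUW19}. We need to keep track of how large the resulting distances are.

\begin{lemma}\label{lem:converse}
Let $X,Y$ be strings over $\{1,\ldots,\sigma\}$ and the blank, such that at every shift at most $\kappa$ aligned pairs are not both blank. Their match counts are determined by three instances of $L_1$ distance in which all distances are at most $(\sigma+1)\kappa$. From $(1\pm\eps)$ approximations of these instances we obtain the match counts with additive error $2\eps(\sigma+1)\kappa$.
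\end{lemma}
\begin{proof}
Write the blank as $0$. Let $Y^+$ and $Y^-$ be $Y$ with every non-blank letter increased and decreased by $1$, respectively. Let $S^+,S^-,S$ be the arrays of $L_1$ distances between $X$ and $Y^+,Y^-,Y$. For an integer $z$ we have $|z+1|+|z-1|-2|z|=2[z=0]$, and the contributions of the blanks of $Y$ cancel. Therefore $C=(S^++S^--2S)/2$. All letters lie in $[0,\sigma+1]$, and a pair of blanks contributes nothing, which gives both bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:equivalence}]
If $\gamma'<2/3$, then $\gamma'/(1+\gamma')<2/5$, so one direction is Corollary~\ref{cor:transfer}.

For the other, suppose that $L_1$ distance can be approximated in time $\tO(\eps^{-2/5+\delta}n)$, where $0<\delta<2/5$. Put $R=\eps^{-2/3}$ and $r=R^{1-\delta}$. We approximate the Hamming distances of a block in time $\tO(mr)$, which proves the claim with $\gamma'=\frac23(1-\delta)$.

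If $m\le r^2$, we use Theorem~\ref{th:known}(a). Otherwise, if $mr\ge R^3=\eps^{-2}$, we use Theorem~\ref{th:known}(d). So assume that $r^2<m<R^3/r$. Theorem~\ref{th:known}(b) finds all distances up to $r\sqrt m$ in time $\tO(mr)$. At the other shifts it suffices to count the matches with additive error $\eps r\sqrt m$.

We enumerate the matches of the letters that occur at most $r$ times in the pattern, in time $\tO(mr)$, and we replace these letters by blanks. There remain $\sigma\le m/r$ letters, which we rename to $1,\ldots,\sigma$. Lemma~\ref{lem:converse} with $\kappa=m$ and precision $\eps'=\eps r^2/(4m^{3/2})$ counts their matches with error at most $4\eps'm^2/r=\eps r\sqrt m$. Since $m<R^3/r$,
\[ 1/\eps'\le4R^6/r^{7/2}=4R^{5/2+7\delta/2}. \]
Finally, $(5/2+7\delta/2)(2/5-\delta)\le1-\delta$, so the three $L_1$ instances take time $\tO(mr)$.
\end{proof}

The next lemma applies Indyk's embedding~\cite{Cli09} to a rectangular product, as is done for Hamming distance in~\cite{GU18}.

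\begin{lemma}\label{lem:matrix}
Let $1\le d\le N$, and let $U$ and $V$ be $0/1$ matrices of sizes $N\times d$ and $d\times N$. In time $\tO(N^2)$, the product $UV$ reduces to three instances of $L_1$ distance with $m=N^2$ and $n=3m$, in which all distances are at most $4Nd^2$. From $(1\pm\eps)$ approximations of these instances we obtain every entry of $UV$ with additive error $8\eps Nd^2$.
\end{lemma}
\begin{proof}
Index the rows and columns from $0$. Set $X[N^2+(N+1)i+z]=z+1$ whenever $U_{iz}=1$, and $Y[Nj+z]=z+1$ whenever $V_{zj}=1$. All other letters are blank. These two occurrences of $z+1$ are aligned at the shift $s(i,j)=N^2+(N+1)i-Nj$, which lies in $[0,2N^2]$. The map $(i,j)\mapsto s(i,j)$ is injective, since $s(i,j)\equiv i\pmod N$. Hence $C[s(i,j)]=(UV)_{ij}$. Apply Lemma~\ref{lem:converse} with $\sigma=d$ and $\kappa=2Nd$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hardness}]
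(i) Let $d=\floor{N^{a-1/2}/2}$, so that $4Nd^2\le m^a$. By Lemma~\ref{lem:matrix} and the assumption, we can compute an $N\times d\times N$ product in time $\tO(N^{2-2\delta}d+N^2)$. A square product is a sum of $\ceil{N/d}$ such products, so it takes time $\tO(N^{3-2\delta}+N^3/d)$.

(ii) Let $\theta=(4a-2)/3\in(0,1]$ and $d=\floor{N^\theta}$. We may assume that $\delta\le\theta/4$. For $m=N^2$, the precision is $m^{-a}=N^{-1-3\theta/2}$. So Lemma~\ref{lem:matrix} multiplies $0/1$ matrices of sizes $N\times d$ and $d\times N$ with entrywise error $8\sqrt d$, in time $\bigo(N^{2+\theta-2\delta})$. Integer matrices with entries in $[-W,W]$ can be split by sign and into bits. They are then multiplied with error $\bigo(W^2\sqrt d)$ by $\bigo(\log^2W)$ such products.

We now follow the scheme of~\cite{Val15}. Let $b=\floor{\sqrt d\,N^{-\delta/2}}$, and choose the least $N$ with $Nb\ge Q$. Then $Q^2=\Theta(N^{2+\theta-\delta})$. All probabilistic estimates below hold with high probability, by Hoeffding's inequality and a union bound.

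\emph{Expansion.} Every pair other than the planted one has inner product at most $\lambda\Delta$ in absolute value, where $\lambda=\sqrt{8/c}$. Let $q=\bigo(\log N)$ be the least integer with $\lambda^q\le d^{-1/2}$. If $c$ is large enough in terms of $\beta$ and $\delta$, then $\beta^q=\Omega(N^{-\delta/4})$. Draw $d$ independent random $q$-tuples of coordinates. Replace every vector $x$ by the vector $x'\in\{-1,1\}^d$ of its products over these tuples. Then
\[ \langle x',y'\rangle=d\,\big(\langle x,y\rangle/\Delta\big)^q\pm\tO(\sqrt d). \]
This is $\Omega(dN^{-\delta/4})$ for the planted pair, and $\tO(\sqrt d)$ in absolute value for all other pairs.

\emph{Aggregation.} Split each list into $N$ buckets of at most $b$ vectors. Multiply every vector by an independent random sign, and sum each bucket. The sums form an $N\times d$ matrix and a $d\times N$ matrix, with entries bounded by $W=\tO(\sqrt b)$. An entry of their product is a signed sum of the inner products between two buckets. The pairs other than the planted one contribute $\tO(b\sqrt d)$ to it, as we see by applying Hoeffding's inequality to the signs of one bucket and then to those of the other. Our approximate multiplication adds an error of $\bigo(W^2\sqrt d)=\tO(b\sqrt d)$. Since $b\sqrt d\le dN^{-\delta/2}$, the computed entry of largest absolute value identifies the two buckets of the planted pair. We search them exhaustively.

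Apart from the products, the time is $\tO(Qd+N^2+b^2)=\tO(N^{2+\theta/2})$. The total is therefore $\tO(N^{2+\theta-2\delta})=\tO(Q^2N^{-\delta})$. As $N\ge Q^{2/3}$, this is $\bigo(Q^{2-\delta/2})$.
\end{proof}

For $d=N$ and $\eps=1/(32N^3)$, Lemma~\ref{lem:matrix} determines $UV$ exactly after rounding. So a combinatorial $(1\pm\eps)$ approximation in time $\bigo(\eps^{-1/3+\delta}n)$ would refute the BMM conjecture, as claimed in the introduction.

\section{Proof of Theorem~\ref{th:lp}}\label{sec:lp}

Now let $S[s]=\sum_j|T[s+j]-P[j]|^p$, and let all constants depend on $p$. Approximating $S[s]^{1/p}$ instead changes $\eps$ only by a constant factor. We first replace Lemma~\ref{lem:tests}, using the decomposition into well-separated cells from the fast multipole method~\cite{GR87}.

\begin{lemma}\label{lem:testsp}
There are $\tO(1)$ tests of levels $0,\ldots,\mu$ and coefficients $\alpha_\tau$ of $\bigo(\log n)$ bits such that, for all letters $x,y$,
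\[ \Big|\sum_\tau\alpha_\tau\tau(x,y)-|x-y|^p\Big|\le\frac\eps2\,|x-y|^p. \]
The absolute values of the coefficients at level $\ell$ sum to $\tO(2^{\ell p})$.
\end{lemma}
\begin{proof}
Two tests of level $0$ with $e=\pm1$ handle the pairs with $|x-y|=1$. Let $e_\ell=\floor{x/2^\ell}-\floor{y/2^\ell}$, so that $e_\ell=2e_{\ell+1}+x_\ell-y_\ell$ and $e_\mu=0$. Note that $|e_\ell|\le1$ implies $|e_{\ell+1}|\le1$. Hence exactly one $\ell$ satisfies
\[ |e_\ell|\ge2\quad\text{and}\quad|e_{\ell+1}|\le1 \]
if $|x-y|\ge2$, and none does otherwise. For a fixed $\ell$, this condition is a disjoint union of $\bigo(1)$ cases. Each case fixes the bits $x_\ell,y_\ell$ and a value $e_\ell=e$ with $|e|\in\{2,3\}$, so its indicator is a test of level $\ell$.

Fix a case, and let $\bar x,\bar y\in[0,1)$ be the fractional parts of $x/2^\ell$ and $y/2^\ell$. Then $|x-y|>2^\ell$ and
\[ |x-y|^p=2^{\ell p}|e|^p\sum_{t\ge0}\binom pt\Big(\frac{\bar x-\bar y}e\Big)^t. \]
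The binomial coefficients are bounded and $|(\bar x-\bar y)/e|<1/2$, so we may truncate the series after $\bigo(\log n)$ terms. Multiplying out gives $\bigo(\log^2n)$ monomials $\bar x^i\bar y^j$. As $|e|\ge2$, the absolute values of their coefficients sum to $\tO(2^{\ell p})$. Round the coefficients and the values $\bar x^i,\bar y^j$ to $\bigo(\log n)$ bits, and split these values into their bits. The product of a bit of $\bar x^i$, a bit of $\bar y^j$ and the indicator of the case is again a test of level $\ell$. With enough terms and bits, the error in this case is at most $\eps2^{\ell p}/2$. Outside the case, all of its tests vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lp}]
We run Algorithm~\ref{alg:main} with the tests of Lemma~\ref{lem:testsp} and three further changes.

First, in the definition of $\phi$ we replace the weight $2^{\ell+1}$ by $2^{\ceil{(\ell+1)p}}$. The proof of Lemma~\ref{lem:coarse} now gives $|x-y|^p\le\phi(x,y)=\bigo(|x-y|^p)$. So the shifts of each group satisfy $S[s]\le D=\bigo(S[s])$.

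Second, in Lemma~\ref{lem:radii} we multiply the radii by $2^{\ceil p}$, and we use $(z_1+\cdots+z_t)^p\le t^p(z_1^p+\cdots+z_t^p)$ for $z_i\ge0$ in place of the triangle inequality. In (a) we have $t=\bigo(\Lambda)$, so the radii sum to $\tO(D)$. In (b) and (c) we have $t=2$, so these hold with the left-hand sides raised to the power $p$.

Third, we call a position narrow if its radius is at most $(r2^\ell)^p/2$. Two narrow positions that meet a common position then carry letters that differ by at most $r2^\ell$, so Lemma~\ref{lem:narrow} holds with the same proof. There are $\tO(D/(r2^\ell)^p)$ wide positions.

The error at a shift $s$ is now at most
\[ \frac\eps2S[s]+\sum_\ell\tO(2^{\ell p})\cdot\eta\cdot\tO\Big(\frac{D}{(r2^\ell)^p}\Big)=\Big(\frac\eps2+\tO\big(\eta/r^p\big)\Big)S[s]. \]
This is at most $\eps S[s]$ for a suitable $r=\tO((\eta/\eps)^{1/p})$. With Theorem~\ref{th:known}(c) and $\eta=\min\{1/2,\eps^{3/(2p+3)}\}$, the time per block is $\tO(mr+m\eta^{-2/3})=\tO(\eps^{-2/(2p+3)}m)$. If $\eps\ge m^{-1/2}$, then Theorem~\ref{th:known}(d) with $\eta=\eps$ gives time $\tO(m)$ per block.
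\end{proof}

\end{document}
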